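# Stability of periodic waves of viscous conservation laws: Factorization of the Evans function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Zumbrun showed that the parity of the number of unstable co-periodic eigenvalues of a periodic wave of a viscous conservation law can be read off from the traveling-wave equation. We give a short proof of their theorem under its original hypotheses. The Taylor expansion and reduction of the Evans determinant are replaced by one exact identity: the monodromy matrix minus the identity is a product of three matrices. Two are diagonal, and express conservation of mass and translation invariance. The third reduces at zero frequency to the Jacobian of a shooting map. The sign at large frequency is found by shrinking the interval of integration, with no deformation of the operator. The same identity yields the long-wave expansions of Oh–Zumbrun and of Serre.

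## §1. Introduction

We consider a $T$-periodic traveling wave $\bar u$ of a system of viscous conservation laws
$$
u_t+f(u)_x=(B(u)u_x)_x,\qquad u\in\mathbb R^n. \tag{1.1}
$$
Such waves occur in models of phase transition and multiphase flow. The spectrum of the linearized operator $L$ about $\bar u$ is described by Gardner's periodic Evans function $D(k,\lambda)$ [G], where $k$ is a Floquet wave number and $\lambda$ is the spectral parameter. In particular, the zeros of $D(0,\cdot)$ are the eigenvalues of $L$ on $T$-periodic functions. Comparing the signs of $D(0,\lambda)$ for small and large $\lambda>0$ gives a *stability index* $\Gamma$, which counts unstable eigenvalues modulo two. This device goes back to Evans [E]; see also [PW, GZ].

*The stability index.* The main theorem of Oh and Zumbrun [OZ.1, Theorem 5.9] states that
$$
\Gamma=\operatorname{sgn}\big(\gamma\,\Delta\,\det df(u_-)\big), \tag{1.2}
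$$
so that the wave is unstable when the right side is negative. Here $u_-$ is a rest point of the traveling-wave equation, $\gamma$ is a transversality coefficient, and $\Delta$ is the Jacobian determinant, with respect to $u_-$, of the mass of nearby $T$-periodic waves.

The difficulty is that $D(0,\cdot)$ vanishes to order at least $n+1$ at the origin. In [OZ.1], the leading coefficient is found by expanding $2n$ solutions of the eigenvalue equation in $\lambda$, deriving jump relations for their first and second variations, and reducing the resulting determinant by row and column operations. The calculation is then repeated for $k\ne0$. The sign at infinity comes from a homotopy of $L$ to the Laplacian, Gårding estimates along the homotopy, and a computation at its endpoint.

Serre [Se] identified the leading part of $D(k,\lambda)$ with the dispersion relation of Whitham's modulation equations, and this was extended to several dimensions in [OZ.2]. These results also rest on expansion of the Evans determinant; we rely here on the account in [OZ.3, §4]. The small spectrum can alternatively be studied by Bloch-wave perturbation theory [JZ, JNRZ], but this local analysis does not by itself determine $\Gamma$. Pogan, Scheel and Zumbrun [PSZ] obtain a co-periodic stability criterion from Sylvester's law of inertia and compare it with (1.2). Their method needs a quasi-gradient structure, which is not assumed here.

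*The factorization.* Our proof rests on the identity
$$
M(\lambda)-I=
\begin{pmatrix}I_n&0\\0&-\lambda I_n\end{pmatrix}
J(\lambda)
\begin{pmatrix}-\lambda&0\\0&I_{2n-1}\end{pmatrix} \tag{1.3}
$$
for the monodromy matrix $M(\lambda)$, valid for every $\lambda\in\mathbb C$. The matrix $J$ is entire, and $J(0)$ is the Jacobian matrix of the separation and the mass of solutions of the traveling-wave equation. Thus $D(0,\lambda)=(-\lambda)^{n+1}\det J(\lambda)$, and the leading coefficient is given by the chain rule. To prove (1.3), one subtracts a multiple of $\bar u'$ from a solution of the eigenvalue equation. No solution is differentiated with respect to $\lambda$.

*The sign at infinity.* For large $\lambda$, an indefinite quadratic form increases strictly along nonzero solutions of the eigenvalue equation. The sign of the Evans determinant is therefore independent of the length of the interval of integration, and we let that length tend to zero.

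*Discussion.* The theorems below are those of [OZ.1]; our contribution is the proof. We have not found (1.3) in the literature, but its ingredients have precedents. Flux variables originate with Goodman and are used to remove zeros of shock-wave Evans functions in [BHLZ]. Trading a phase condition for an unknown speed is familiar from the freezing method [BT]. Indefinite Lyapunov functions are classical in the theory of dichotomies [Co], and shrinking the domain is the idea behind proofs of the Morse index theorem [Sm].

**Plan of the paper.** Sections 2 and 3 contain the hypotheses and definitions. Section 4 proves (1.2). Section 5, which is not needed for (1.2), deduces the long-wave expansion [OZ.1, Theorem 6.1] from the same factorization.

## §2. Preliminaries

Let $\bar u$ be a nonconstant $T$-periodic solution of the traveling-wave equation
$$
B(u)u'=f(u)-f(u_-)-s(u-u_-),\qquad u(0)=u_0. \tag{2.1}
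$$
As in [OZ.1], we use a frame in which $\bar u$ has speed $s=0$, and linear coordinates in which $\bar u'(0)=e_1$. We write
$$
a=(a^1,a^\perp)\in\mathbb C\times\mathbb C^{n-1},\qquad [g]=g(T)-g(0),\qquad \int g=\int_0^Tg\,dx .
$$
All derivatives with respect to parameters, including $df(u_-)$, are evaluated at the parameter values of $\bar u$. We assume:

(H0) $f,B\in C^2$.

(H1) For every $x$, the eigenvalues of $B(\bar u(x))$ have positive real part.

(H2) $df(u_-)$ is invertible.

Fix the phase by requiring $u_0^1=\bar u^1(0)$. The solutions $U$ of (2.1) near $\bar u$ then depend on the $2n$ parameters $(s,u_0^\perp,u_-)$. Define their *separation*, *mass* and *initial flux* by
$$
d:=[U],\qquad m:=\int U,\qquad F:=f(u_-)+s(u_0-u_-).
$$
The last hypothesis is transversality:

(H3) $\gamma:=-\det\dfrac{\partial d}{\partial(s,u_0^\perp)}\neq0$.

These are the hypotheses of [OZ.1], with (H3) in the form called (H3$'$) there. The coefficient $\gamma$ is also the same: the first column of the determinant in [OZ.1] is $-\partial d/\partial s$.

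By (H3), $(d,u_-)$ are local coordinates on parameter space. The $T$-periodic waves form the set $\{d=0\}$, and so are parametrized by $u_-$. Let $\bar u_m(u_-)$ denote their mass, and set
$$
\Delta:=\det(\partial\bar u_m/\partial u_-).
$$
By (H2), $(s,u_0^\perp,F)$ are local coordinates as well. The Jacobian matrices of $(d,u_-)$ and of $(s,u_0^\perp,F)$ with respect to $(s,u_0^\perp,u_-)$ are block triangular, as is that of $(d,m)$ with respect to $(d,u_-)$. Hence
$$
\det\frac{\partial(d,u_-)}{\partial(s,u_0^\perp,F)}=\frac{-\gamma}{\det df(u_-)},
\qquad
\det\frac{\partial(d,m)}{\partial(d,u_-)}=\Delta. \tag{2.2}
$$

The linearization of (1.1) about $\bar u$ is $w_t=Lw:=(Bw')'-(Aw)'$, where now
$$
B=B(\bar u),\qquad Aw=df(\bar u)w-(dB(\bar u)w)\bar u' .
$$
Differentiating (2.1) in $x$ gives
$$
B\bar u''=A\bar u'. \tag{2.3}
$$
The wave is called *weakly spectrally stable* if $L$, acting on $L^r(\mathbb R)$ for a given $1\le r\le\infty$, has no spectrum in $\{\operatorname{Re}\lambda>0\}$.

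## §3. The Evans function

In terms of the flux $p:=Aw-Bw'$, the equation $Lw=\lambda w$ reads
$$
Bw'=Aw-p,\qquad p'=-\lambda w. \tag{3.1}
$$
Let $M(\lambda):(w,p)(0)\mapsto(w,p)(T)$ be the monodromy matrix. The Evans function is
$$
D(k,\lambda):=\det\big(M(\lambda)-e^{ikT}I\big).
$$
A periodic linear change of unknowns conjugates $M$. Thus $D$ coincides with the function of [OZ.1], which is defined using $(w,w')$. It is entire, and $D(0,\bar\lambda)=\overline{D(0,\lambda)}$.

If $D(k,\lambda)=0$ with $k$ real, then (3.1) has a nonzero bounded solution, which for $k=0$ is $T$-periodic. Then $\lambda$ lies in the spectrum of $L$ on $L^r(\mathbb R)$. Indeed, $w$ is an eigenfunction if $r=\infty$. If $r<\infty$, the normalized smooth cutoffs $\chi(x/j)w(x)$, $j\to\infty$, are approximate eigenfunctions.

We count the $T$-periodic eigenvalues of $L$ according to their order as zeros of $D(0,\cdot)$. By a theorem of Gardner [G] (see also [Z]), this order equals the algebraic multiplicity. That fact serves only to interpret the count.

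## §4. The stability index

**Large $\lambda$ behavior.**

**Lemma 4.1.** *Assume (H0)–(H1). There is $R>0$ such that*

*(i) $D(0,\lambda)\ne0$ if $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge R$;*

*(ii) $\operatorname{sgn}D(0,\lambda)=(-1)^n$ for real $\lambda\ge R$.*

**Proof.** By (H1), Lyapunov's matrix
$$
S(x):=2\int_0^\infty\big(e^{-\tau B^{-1}}\big)^*e^{-\tau B^{-1}}\,d\tau
$$
is real symmetric, positive definite, periodic and $C^1$. It satisfies $SB^{-1}+(SB^{-1})^*=2I$, so that $\operatorname{Re}\,p^*SB^{-1}p=|p|^2$. Along solutions of (3.1),
$$
-(p^*Sw)'=\bar\lambda\,w^*Sw+p^*SB^{-1}p-p^*(S'+SB^{-1}A)w. \tag{4.1}
$$

(i) Let $(w,p)$ be a nonzero $T$-periodic solution with $\operatorname{Re}\lambda\ge0$. Then $w\not\equiv0$, and the right side of (4.1) has integral zero. The real part of this relation gives $\|p\|\le C\|w\|$ in $L^2(0,T)$. The relation itself then gives $|\lambda|\,\|w\|^2\le C'\|w\|^2$. The constants do not depend on $\lambda$.

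(ii) In the unknown $Y=(Sw,p)$, system (3.1) takes the form $Y'=\mathbb A(x)Y$, with $\mathbb A$ real and continuous. Let $\Phi$ be its fundamental matrix with $\Phi(0)=I$, so that $D(0,\lambda)=\det(\Phi(T)-I)$. For real $Y$,
$$
-p\cdot Sw=\tfrac12\,Y\cdot KY,\qquad K:=-\begin{pmatrix}0&I_n\\ I_n&0\end{pmatrix}.
$$
For large real $\lambda$, the right side of (4.1) is a positive definite quadratic form in $(w,p)\in\mathbb R^{2n}$ at every $x$. That is, $Y\cdot K\mathbb A(x)Y>0$ for $Y\neq0$.

This has two consequences. First, $K\mathbb A(0)$ has no eigenvalue in $(-\infty,0]$, so its determinant is positive and
$$
\operatorname{sgn}\det\mathbb A(0)=\det K=(-1)^n .
$$
Second, $Y\cdot KY$ increases strictly along each nonzero real solution, so no such solution returns to its initial value. Hence $\det(\Phi(x)-I)$ is nonzero, and of constant sign, for $x>0$. Since
$$
\det(\Phi(x)-I)=x^{2n}\big(\det\mathbb A(0)+o(1)\big)\quad\text{as }x\downarrow0,
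$$
that sign is $(-1)^n$. ∎

**Small $\lambda$ behavior.** We add to (3.1) a scalar parameter $c$, which represents a change of speed, and remove the first component of the initial data:
$$
Bv'=Av-p,\qquad p'=c\,\bar u'-\lambda v,\qquad v(0)=(0,a^\perp),\quad p(0)=q. \tag{4.2}
$$
The solution is linear in $(c,a^\perp,q)\in\mathbb C^{2n}$ and entire in $\lambda$. Therefore
$$
J(\lambda)(c,a^\perp,q):=\Big([v],\int v\Big)
$$
defines an entire $2n\times2n$ matrix $J$.

**Proposition 4.2.** *Assume (H0)–(H2). Then (1.3) holds for all $\lambda\in\mathbb C$, and*
$$
J(0)=\frac{\partial(d,m)}{\partial(s,u_0^\perp,F)}. \tag{4.3}
$$

**Proof.** Let $(w,p)$ solve (3.1) with initial value $(a,q)$, and put $v:=w-a^1\bar u'$. By (2.3) and $\bar u'(0)=e_1$, the pair $(v,p)$ solves (4.2) with $c=-\lambda a^1$. Since $[\bar u']=0$ and $\int\bar u'=0$, it follows that
$$
\Big([w],\int w\Big)=J(\lambda)(-\lambda a^1,a^\perp,q).
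$$
On the other hand, by the second equation of (3.1),
$$
(M(\lambda)-I)(a,q)=([w],[p])=\Big([w],-\lambda\int w\Big).
$$
Together these are (1.3).

For (4.3), set $P:=f(u_-)+s(U-u_-)$ and write (2.1) as
$$
B(U)U'=f(U)-P,\qquad P'=sU',\qquad U(0)=u_0,\quad P(0)=F. \tag{4.4}
$$
Differentiating (4.4) with respect to $(s,u_0^\perp,F)$ in the direction $(c,a^\perp,q)$ gives exactly (4.2) with $\lambda=0$. ∎

Under (H0)–(H3), taking determinants in (1.3) and using (4.3) and (2.2), we obtain
$$
D(0,\lambda)=(-\lambda)^{n+1}\det J(\lambda)
=\frac{(-1)^n\,\gamma\,\Delta}{\det df(u_-)}\,\lambda^{n+1}+O(\lambda^{n+2}). \tag{4.5}
$$
This is [OZ.1, Proposition 5.2].

**The stability index.** As in [OZ.1], define
$$
\Gamma:=\operatorname{sgn}\partial_\lambda^{n+1}D(0,0)\cdot\lim_{\lambda\to+\infty}\operatorname{sgn}D(0,\lambda).
$$

**Theorem 4.3** ([OZ.1, Proposition 5.7 and Theorem 5.9]). *Assume (H0)–(H3). Then*
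$$
\Gamma=\operatorname{sgn}\big(\gamma\,\Delta\,\det df(u_-)\big).
$$
*The number of $T$-periodic eigenvalues of $L$ with positive real part is finite. It is even if $\Gamma>0$ and odd if $\Gamma<0$. In particular, weak spectral stability requires $\gamma\,\Delta\,\det df(u_-)\ge0$.*

**Proof.** The formula follows from (4.5) and Lemma 4.1(ii). By Lemma 4.1(i), the entire function $D(0,\cdot)$ has finitely many zeros in $\{\operatorname{Re}\lambda>0\}$. The nonreal ones occur in conjugate pairs. If $\Gamma\ne0$, then $\Gamma$ is the product of the signs of $D(0,\cdot)$ at the two ends of $(0,\infty)$. It therefore equals $(-1)^N$, where $N$ is the number of positive zeros counted with their orders. If $\Gamma<0$, there is a positive zero, and by Section 3 it belongs to the spectrum of $L$ on the line. ∎

**Remark 4.4.** Hypotheses (H2) and (H3) were used only to express the answer in terms of $u_-$, $\gamma$ and $\Delta$. If $U$ is defined directly by (4.4), the same proof gives
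$$
\Gamma=-\operatorname{sgn}\det\frac{\partial(d,m)}{\partial(s,u_0^\perp,F)}
$$
under (H0)–(H1) alone, whether or not the traveling-wave equation has a rest point. This covers the degenerate case discussed in [OZ.1, Remark 5.3].

## §5. Long waves and the quasi-Hamiltonian case

The characteristic polynomial of a product of square matrices is unchanged by cyclic permutation of the factors. Thus (1.3) gives, for all $(k,\lambda)$,
$$
D(k,\lambda)=\det\Big(\operatorname{diag}(-\lambda,\,I_{n-1},\,-\lambda I_n)\,J(\lambda)-(e^{ikT}-1)I\Big). \tag{5.1}
$$

**Proposition 5.1.** *Assume (H0)–(H3), and regard $s$, $m$ and $F$ as functions of $(d,u_-)$. As $\varepsilon:=|k|+|\lambda|\to0$,*
$$
D(k,\lambda)=\frac{(-1)^n\gamma}{\det df(u_-)}\,
\det\frac{\partial(\lambda d^1+ikTs,\ \lambda m+ikTF)}{\partial(d^1,u_-)}+O(\varepsilon^{n+2}). \tag{5.2}
$$

**Proof.** In (5.1), the first row and the last $n$ rows are $O(\varepsilon)$. Replace these by their linear parts in $(k,\lambda)$, and the other rows by their values at the origin. By (4.3),
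$$
D(k,\lambda)=(-1)^{n+1}\det\frac{\partial(\lambda d^1+ikTs,\ d^\perp,\ \lambda m+ikTF)}{\partial(s,u_0^\perp,F)}+O(\varepsilon^{n+2}).
$$
Now pass to the coordinates $(d,u_-)$, using (2.2). The rows belonging to $d^\perp$ become the corresponding rows of the identity matrix, and drop out. ∎

Equation (2.1) is called *quasi-Hamiltonian* if for $s=0$ it has an integral of motion. By this we mean a $C^1$ function $H(u,u_-)$ that is constant along all solutions near $\bar u$ with $s=0$, and satisfies $\ell:=\nabla_uH(\bar u(0),u_-)\ne0$. The last condition is implicit in [OZ.1], where $\ell$ serves as the normal to a level hypersurface.

**Theorem 5.2** ([OZ.1, Theorem 6.1]). *Assume (H0)–(H3), and let (2.1) be quasi-Hamiltonian. Then*
$$
D(k,\lambda)=\gamma\lambda\det\big(-\lambda(\partial\bar u_m/\partial u_-)\,df(u_-)^{-1}-ikTI\big)+O\big((|k|+|\lambda|)^{n+2}\big).
$$

**Proof.** Let $\delta$ denote a first variation in the parameters. Differentiating $H(U(T),u_-)=H(u_0,u_-)$ shows that $\ell\cdot\delta d=0$ whenever $\delta s=0$. Hence $\ell\cdot\delta d=\kappa\,\delta s$ for some constant $\kappa$. By (H3), $\delta d$ takes all values, so $\kappa\neq0$. Moreover, $\ell^1=\ell\cdot\bar u'(0)=0$, since $H$ is constant along $\bar u$.

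It follows that $\delta d^\perp=0$ implies $\delta s=0$, and hence $\delta F=df(u_-)\,\delta u_-$. The Jacobian matrix in (5.2) is therefore block triangular, with diagonal blocks $\lambda$ and $\lambda\,\partial\bar u_m/\partial u_-+ikT\,df(u_-)$. This gives the formula. ∎

**Remark 5.3.** Without an integral of motion, (5.2) is Serre's relation [Se] in the setting (H0)–(H3). To see this, use (H3) to parametrize nearby waves by their period $X$ and by $u_-$. Set $\mathcal M:=\int_0^XU\,dx$ and $Q:=f(u_-)-su_-$. Along this family,
$$
\delta d=-e_1\,\delta X,\qquad \delta m=\delta\mathcal M-u_0\,\delta X,\qquad \delta F=\delta Q+u_0\,\delta s .
$$
The terms containing $u_0$ contribute multiples of the first row, so the Jacobian determinant in (5.2) equals
$$
\det\frac{\partial(\lambda X-ikTs,\ \lambda\mathcal M+ikTQ)}{\partial(X,u_-)} .
$$
This is the characteristic determinant of Whitham's equations $X_t-Ts_y=0$, $\mathcal M_t+TQ_y=0$, written in a coordinate $y$ for which $y/T$ counts periods.
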